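\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfR}{\mathsf R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Generic Behavior of the Gaussian Location NPMLE\\ for Every Sample Size and Dimension}
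\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nonparametric maximum likelihood estimator $\wh\pi$ of a Gaussian location mixture, computed from $n$ points in $\R^d$. Polyanskiy and Sellke (for $d=1$) and Gupta and Mukherjee (for all $d$) proved that its optimality conditions are almost surely strict, provided that its number of atoms $k$ is at most of order $\sqrt n$. We remove this proviso. For all $n$ and $d$, outside a closed null set of datasets, the dual certificate is maximized only at the atoms of $\wh\pi$, and each of these maxima is non-degenerate. Consequently $\wh\pi$ and $k$ are certifiably computable from almost every dataset. We also find two exact thresholds. The law of $\wh\pi$ on $k$-atomic measures is absolutely continuous when $nd\ge k(d+1)-1$, and singular otherwise. For $d=1$, its density is locally bounded exactly when $n\ge 2k-1+\binom k2$, except that $k=2$ requires $n\ge5$. This answers a question of Polyanskiy and Sellke. The main tools are Ax's theorem on functional transcendence and a Chebyshev property of the derivative of the score.
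\end{abstract}

\section{Introduction}

The \emph{nonparametric maximum likelihood estimator} (NPMLE) \cite{KW56} fits a mixture model without fixing the number of components in advance. We study it for Gaussian location mixtures on $\R^d$. Let $\varphi$ be the standard Gaussian density, and write $P_\pi=\pi*\varphi$ for a probability measure $\pi$. An NPMLE for the dataset $X=(x_1,\dots,x_n)\in(\R^d)^n$ is a probability measure $\wh\pi$ maximizing
\[
\ell_X(\pi)=\frac1n\sum_{i=1}^n\log P_\pi(x_i).
\]
This problem is concave in $\pi$, and its solutions are described by the \emph{dual certificate}
\[
D_{\pi,X}(y)=\frac1n\sum_{i=1}^n\frac{\varphi(x_i-y)}{P_\pi(x_i)}.
\]
We use the following classical facts; see \cite{Lin83a,Lin83b,LR93} and \cite[Lemma 1]{SGS25}.

\begin{proposition}\label{prop:classical}
Every $X$ has an NPMLE with at most $n$ atoms. All NPMLEs have the same fitted values $P_{\wh\pi}(x_i)$, and hence the same function $D_X=D_{\wh\pi,X}$. A probability measure $\pi$ is an NPMLE if and only if $D_{\pi,X}\le1$ on $\R^d$, and in that case $\supp(\pi)\subseteq\{D_X=1\}$. If $d=1$, the NPMLE is unique and has at most as many atoms as there are distinct observations.
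\end{proposition}

These conditions can fail to be strict in two ways. The function $D_X$ may reach $1$ at a point that carries no mass, or its Hessian may be singular at an atom. The first failure leaves room for an atom to appear under a small perturbation, and the second for an atom to split. Both obstruct certifying the number of atoms from a numerical solution.

Polyanskiy and Sellke \cite[Theorem 1.2]{PS25} showed that for IID data with a density on $\R$, neither failure occurs almost surely, as long as the number of atoms $k$ satisfies
\[
n>(2k+2)^2 .
\]
Under the same condition they proved that the law of $\wh\pi$ has a density, which is locally bounded if the data density is bounded and compactly supported. Gupta and Mukherjee \cite{GM26} recently excluded both failures in $\R^d$ when $n>(2k+1)((k+1)(d+1)-1)$. These hypotheses restrict the output of the estimator, since $k$ is random and can take any value from $1$ to $n$. We show that strictness needs no such hypothesis, and we determine how large $n$ must be for the statements about densities.

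\subsection{Structural Results}

Let $\Pi_k$ be the set of probability measures $\sum_{j=1}^kp_j\delta_{y_j}$ with exactly $k$ atoms. It is a manifold of dimension
\[
m=k(d+1)-1,
\]
with local coordinates $(p_1,\dots,p_{k-1},y_1,\dots,y_k)$. Distances, derivatives and volumes on $\Pi_k$ refer to these coordinates.

\begin{theorem}\label{thm:main}
Let $n,d\ge1$, and let $X$ have any absolutely continuous law on $(\R^d)^n$. Then the NPMLE $\wh\pi$ is almost surely unique, and the following hold.
\begin{enumerate}[label=(\Roman*)]
\item\label{it:ac} For each $1\le k\le n$, the restriction of the law of $\wh\pi$ to $\Pi_k$ is absolutely continuous if $nd\ge k(d+1)-1$, and singular otherwise.
\item\label{it:strict} Almost surely, $\argmax_{y\in\R^d}D_X(y)=\supp(\wh\pi)$.
\item\label{it:nondeg} Almost surely, $\nabla^2D_X(y)$ is negative definite at every $y\in\supp(\wh\pi)$.
\end{enumerate}
\end{theorem}

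The uniqueness assertion is due to Wang \cite{Wan26b}. Parts \ref{it:ac}--\ref{it:nondeg} are the contribution of this paper. Part \ref{it:ac} is not vacuous for any $k\le n$, by Lemma~\ref{lem:clusters} below.

We call a dataset \textbf{regular} if its NPMLE is unique and satisfies the conclusions of \ref{it:strict} and \ref{it:nondeg}. Regular datasets form an open set by Theorem~\ref{thm:consequences}\ref{it:open}, so the exceptional datasets form a closed null set.

In dimension one, absolute continuity begins at $n=2k-1$. Boundedness of the density begins much later. Define
\[
n_*(k)=2k-1+\binom k2\quad(k\ne2),\qquad n_*(2)=5 .
\]
The first values are $1,5,8,13,19$.

\begin{theorem}\label{thm:bounded}
Let $d=1$ and $1\le k\le n$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:upper} If $n\ge n_*(k)$ and $X$ has a locally bounded density on $\R^n$, then the restriction of the law of $\wh\pi$ to $\Pi_k$ has a locally bounded density.
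\item\label{it:lower} If $n<n_*(k)$, there is a dataset $X^0$ such that this conclusion fails whenever the density of $X$ is bounded away from zero near $X^0$. In particular it fails for IID Gaussian data, and for IID uniform data on a long enough interval.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.7]{PS25} an unbounded density is obtained by conditioning on all but $O(k^2)$ of the observations, and it is asked whether the conditioning is needed. Part \ref{it:lower} shows that it is not. Part \ref{it:upper} lowers the sufficient sample size from about $4k^2$ to the optimal value, about $k^2/2$.

Let us describe why \ref{it:strict} and \ref{it:nondeg} hold. If one of them failed with positive probability, an extra identity would hold along an analytic family of stationary points. This identity is algebraic in the data and the likelihood ratios $\varphi(x_i-y_j)/\varphi(x_i-y_1)$. Ax's theorem shows that the ratios satisfy no algebraic relation with the data, beyond multiplicative relations among themselves. We may therefore freeze the ratios and replace $X$ by any other dataset. The zero dataset gives a contradiction for \ref{it:nondeg}, and a suitable collinear dataset gives one for \ref{it:strict}.

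\subsection{Consequences for Computation}

The sample size conditions in the algorithms of \cite{PS25,GM26} are there to ensure \ref{it:strict} and \ref{it:nondeg}. We record the basic consequences of regularity, which now hold almost surely for all $n$ and $d$. For $d=1$, deductions of this kind are made in \cite{PS25}. Running times count arithmetic operations and evaluations of the exponential.

\begin{theorem}\label{thm:consequences}
Let $X$ be regular, with $\wh\pi\in\Pi_k$.
\begin{enumerate}[label=(\Alph*)]
\item\label{it:open} The Hessian of $\ell_X$ on $\Pi_k$ is negative definite at $\wh\pi$. All datasets near $X$ are regular, and their NPMLEs lie in $\Pi_k$ and depend analytically on the data.
\item\label{it:EM} The EM algorithm on $\Pi_k$ converges linearly to $\wh\pi$ from all nearby starting points.
\item\label{it:alg} An algorithm given only $X$ and $\eps$ certifies the value of $k$ and returns a point of $\Pi_k$ certified to be within $\eps$ of $\wh\pi$. It takes time $K(X)+O(nk^2d^3\log\log(1/\eps))$ as $\eps\to0$, where $K(X)<\infty$.
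\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:consequences}. Our method is qualitative and gives no bound on $K(X)$. We also leave open the analogue of $n_*(k)$ for $d\ge2$.

\subsection{Results for Unequal Covariances}

In the model of \cite{SGS25}, observation $i$ has a known positive definite covariance $\Sigma_i$. The $i$-th terms of $\ell_X$ and $D_{\pi,X}$ then use the $N(0,\Sigma_i)$ density in place of $\varphi$. Appendix~\ref{app:hetero} adapts our argument to this model.

\begin{theorem}\label{thm:hetero}
For all $n,d\ge1$ and all fixed $\Sigma_1,\dots,\Sigma_n$, Lebesgue-almost every dataset is regular.
\end{theorem}

\subsection{Other Related Work}

For $d\ge2$ the NPMLE can be non-unique \cite{SGS25}, so an exceptional set is unavoidable. Wang \cite{Wan26a} proved that every NPMLE is finitely supported, and in doing so introduced Ax's theorem \cite{Ax71} to the study of Gaussian mixtures; see also \cite{AR26,Oku26}. Those papers concern the critical points of one fixed mixture. Here we apply Ax's theorem to the whole likelihood system as the data vary. The second half of the proof of Lemma~\ref{lem:no-extra} is a version of the uniqueness argument in \cite{Wan26b}. Transcendence of Gaussian mixture estimates was studied earlier in \cite{ADS16}.

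Upper bounds on $k$ are proved in \cite{PW20} for subgaussian data on the line, and in \cite{HSW26} for the NPMLE over a cube in $\R^d$. Our arguments use no such bounds.

The identity behind Lemma~\ref{lem:chebyshev} comes from l'H\^opital-type rules for monotonicity \cite{Pin06}, and the lemma is related to the theory of weight functions for Chebyshev spaces \cite{Maz11}. Comparing Jacobians of sums along a curve with Vandermonde determinants is standard in Fourier restriction theory, as in \cite{Chr85}. The power sum expansion in Subsection~\ref{subsec:lower} and the use of separated clusters are adapted from \cite{PS25}.

\subsection{Notation and Preliminaries}\label{subsec:notation}

We write $\one$ for the all-ones vector and $\circ$ for the entrywise product. Given $\pi=\sum_{j\le k}p_j\delta_{y_j}$, and possibly one more point $y_{k+1}$, set
\[
r_{ij}=\frac{\varphi(x_i-y_j)}{nP_\pi(x_i)} .
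\]
Let $R=(r_{ij})$, with columns $r_j\in\R^n$. Then $\sum_{j\le k}p_jr_j=\one/n$. The conditions $D_{\pi,X}(y_j)=1$ and $\nabla D_{\pi,X}(y_j)=0$ read
\begin{equation}\label{eq:stationary}
\sum_ir_{ij}=1,\qquad y_j=\sum_ir_{ij}x_i .
\end{equation}
When they hold,
\begin{equation}\label{eq:hessD}
\nabla^2D_{\pi,X}(y_j)=\sum_ir_{ij}(x_i-y_j)(x_i-y_j)^\top-I_d .
\end{equation}

Suppose $\pi$ is an NPMLE and $\sum_{j\le k}\lambda_jr_j=0$ with $\lambda\ne0$. Then $\sum_j\lambda_j=0$ by \eqref{eq:stationary}, so moving the weights in the direction $\lambda$ gives further NPMLEs until some weight vanishes. Hence \emph{an NPMLE with the fewest atoms has linearly independent $r_1,\dots,r_k$}. If in addition $D_X=1$ only at its atoms, then it is the unique NPMLE, because the fitted values determine the weights.

The \emph{score} at $\pi\in\Pi_k$ is $\gamma_\pi(x)=\nabla_\pi\log P_\pi(x)\in\R^m$. An NPMLE in $\Pi_k$ satisfies
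\begin{equation}\label{eq:score}
F_{\wh\pi}(X)=0,\qquad\text{where}\quad F_\pi(X)=\sum_{i=1}^n\gamma_\pi(x_i).
\end{equation}
The following source of examples is proved in Appendix~\ref{app:consequences}.

\begin{lemma}\label{lem:clusters}
Fix positive integers $\nu_1,\dots,\nu_k$ with sum $n$. If $\xi_1,\dots,\xi_k\in\R^d$ are far enough apart, then the dataset with $\nu_a$ copies of each $\xi_a$ is regular, and its NPMLE has $k$ atoms.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first reduce to analytic families of solutions of \eqref{eq:stationary}. We then prove a substitution principle for such families, from which all parts of the theorem follow.

\subsection{Stationary Families}

\begin{definition}
Let $k'\in\{k,k+1\}$. A \emph{stationary configuration} of type $(k,k')$ consists of a dataset $X$, positive weights $p_1,\dots,p_k$ with sum $1$, and distinct points $y_1,\dots,y_{k'}$, such that \eqref{eq:stationary} holds for all $j\le k'$ and $r_1,\dots,r_k$ are linearly independent. A \emph{stationary family} is a real analytic choice of such a configuration for each $X$ in an open ball $U\subseteq(\R^d)^n$.
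\end{definition}

\begin{lemma}\label{lem:section}
Let $\mathcal Z$ be the common zero set of finitely many real analytic functions on an open subset of $\R^a\times\R^b$. If the projection of $\mathcal Z$ to $\R^a$ is not null, then $\mathcal Z$ contains the graph of an analytic map from an open ball in $\R^a$ to $\R^b$.
\end{lemma}

\begin{proof}
Write $\mathcal Z=\{f=0\}$ with $f$ a sum of squares. On a connected analytic submanifold $M$, either $f$ vanishes identically or it vanishes to finite order at each zero. In the second case, its zeros are covered by countably many hypersurfaces of $M$, given in charts by $\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}$. By induction on dimension, $\mathcal Z$ is a countable union of analytic submanifolds. By Sard's theorem, the projection is a submersion at some point of one of them. There it has a local analytic right inverse.
\end{proof}

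\subsection{Ax's Theorem and the Substitution Principle}

We need the following case of \cite[Theorem 3]{Ax71}. It is obtained by taking the field of quotients of real analytic functions on $U$, with the partial derivatives as derivations.

\begin{proposition}[Ax]\label{prop:ax}
Let $s_1,\dots,s_N$ be real analytic functions on a ball $U$, such that no nontrivial rational linear combination of them is constant. Let $\varrho$ be the generic rank of their Jacobian matrix. Then the field $\R(s_1,\dots,s_N,e^{s_1},\dots,e^{s_N})$ has transcendence degree at least $N+\varrho$ over $\R$.
\end{proposition}

Fix a stationary family and a base point $X^0\in U$. Let $\mathbb M$ be the space of real $n\times k'$ matrices with first column zero. Define $t(X)\in\mathbb M$ by
\[
t_{ij}=\tfrac12|x_i-y_1|^2-\tfrac12|x_i-y_j|^2 ,
\]
and put $t^0=t(X^0)$. Then
\begin{equation}\label{eq:r-of-t}
r_{ij}=\frac{e^{t_{ij}}}{n\sum_{l\le k}p_le^{t_{il}}} .
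\end{equation}
Using \eqref{eq:r-of-t}, regard $\sum_ir_{ij}=1$ for $j\le k$ as $k$ equations in the $k$ unknowns $p_l$. Their Jacobian is $-n(r_j\cdot r_l)_{j,l\le k}$, which is invertible. So they have an analytic solution $\sfp(t)$ for $t\in\mathbb M$ near $t^0$, with $p(X)=\sfp(t(X))$ for $X$ near $X^0$. This solution depends only on the first $k$ columns of $t$. Let $\sfR(t)$ be the matrix obtained by inserting $\sfp(t)$ in \eqref{eq:r-of-t}.

Let $\cT\subseteq\mathbb M$ be the smallest affine subspace that contains $t(U)$ and whose direction space is spanned by integer matrices. By analyticity, $\cT$ does not change when $U$ shrinks. Choose a ball $\cT_0$ in $\cT$ around $t^0$ on which $\sfp$ is defined and positive and the first $k$ columns of $\sfR$ are independent. Shrink $U$ so that $t(U)\subseteq\cT_0$ and $p(X)=\sfp(t(X))$ on $U$.

\begin{proposition}[Substitution principle]\label{prop:subst}
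Let $\Psi$ be a real polynomial such that $\Psi(X,p(X),R(X))=0$ for all $X\in U$. Then
\[
\Psi(Z,\sfp(t),\sfR(t))=0\qquad\text{for all }Z\in(\R^d)^n\text{ and all }t\in\cT_0 .
\]
\end{proposition}

\begin{proof}
Parametrize $\cT$ by $t=t^0+\sum_{a=1}^Ns_aB_a$, where the $B_a$ are linearly independent integer matrices. Put $w_a=e^{s_a}$. Each $e^{t_{ij}}$ is then a constant times a Laurent monomial in $w$. A nonsingular solution of a square system of rational equations is algebraic over the field of coefficients. Hence $\sfp$ and $\sfR$, restricted to $\cT_0$, are algebraic over $\R(w)$. For the same reason, $p(X)$ and $R(X)$ are algebraic over $\R(w(X))$, where $w(X)$ denotes the value of $w$ at $t(X)$.

We claim that the $nd+N$ functions $X$ and $w(X)$ on $U$ are algebraically independent over $\R$. By \eqref{eq:stationary}, each $y_j$ is a polynomial in $X$ and $R(X)$. So $t(X)$ and $s(X)$ are algebraic over $\R(X,w(X))$. It therefore suffices to show that $\R(X,s(X),w(X))$ has transcendence degree at least $nd+N$.

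By minimality of $\cT$, no nontrivial rational combination of the $s_a(X)$ is constant. Proposition~\ref{prop:ax} gives transcendence degree at least $N+\varrho$ for $\R(s(X),w(X))$. The differentials of the elements of this field span a space of dimension $\varrho$ over the quotients of analytic functions. Choose $nd-\varrho$ coordinates of $X$ whose differentials complete this to the full space, and adjoin them one at a time. Each one raises the transcendence degree, because the differential of an algebraic element lies in the span of the differentials of the base field. This proves the claim.

Now consider $\psi(Z,w)=\Psi(Z,\sfp(t),\sfR(t))$, with $Z$ and $w$ as independent variables. It is analytic on a connected open set and algebraic over $\R(Z,w)$. If it is not identically zero, it satisfies an equation $\sum_jA_j(Z,w)\psi^j=0$ with polynomials $A_j$ and $A_0\ne0$. Substituting $(X,w(X))$ gives $A_0(X,w(X))=0$ on $U$, contrary to the claim.
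\end{proof}

For a dataset $Z=(z_1,\dots,z_n)$ and an $n\times k'$ matrix $R$, define
\[
\eta_j=\sum_ir_{ij}z_i,\qquad \tau_{ij}(Z,R)=\tfrac12|z_i-\eta_1|^2-\tfrac12|z_i-\eta_j|^2 .
\]
Along the family we have $t(X)=\tau(X,R(X))$.

\begin{corollary}\label{cor:subst}
For $t\in\cT_0$, all $k'$ columns of $\sfR(t)$ have sum $1$, and $\tau(Z,\sfR(t))\in\cT$ for every $Z$. In particular $\cT$ is a linear subspace.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:subst} to the polynomials $\sum_ir_{ij}-1$, and to the affine equations of $\cT$ composed with $\tau$. Taking $Z=0$ gives $0\in\cT$.
\end{proof}

\subsection{Strictness of the Optimality Conditions}

\begin{lemma}\label{lem:nondeg}
In a stationary family, $\det\nabla^2D_{\pi,X}(y_j)$ does not vanish identically for any $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:stationary} and \eqref{eq:hessD}, this determinant is a polynomial in $(X,R)$. Its value at $X=0$ is $(-1)^d$ for every $R$. Apply Proposition~\ref{prop:subst}.
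\end{proof}

\begin{lemma}\label{lem:no-extra}
There is no stationary family of type $(k,k+1)$.
\end{lemma}

\begin{proof}
Suppose first that $r_{k+1}$ lies outside the span of $r_1,\dots,r_k$ at some dataset, which we take as $X^0$. Choose $v\in\R^n$ with $v\cdot r_j=0$ for $j\le k$ and $v\cdot r_{k+1}=1$. Fix a unit vector $e\in\R^d$ and set $z_i=v_ie$. Then $\eta_j=0$ for $j\le k$ and $\eta_{k+1}=e$. So the first $k$ columns of $\tau=\tau(Z,\sfR(t^0))$ vanish, and $\tau_{i,k+1}=v_i-\frac12$.

By Corollary~\ref{cor:subst}, $t^0+\eps\tau\in\cT_0$ for small $|\eps|$. This perturbation does not change the first $k$ columns of $t^0$, so it does not change $\sfp$. The last column of $\sfR(t^0+\eps\tau)$ has sum $1$, which by \eqref{eq:r-of-t} means
\[
\sum_ir_{i,k+1}\,e^{\eps(v_i-1/2)}=1 .
\]
But the left side has derivative $1/2$ at $\eps=0$, a contradiction.

Otherwise $\sum_{j\le k+1}\lambda_jr_j=0$ throughout $U$, with analytic coefficients $\lambda_j$ and $\lambda_{k+1}=-1$. Summing the entries gives $\sum_j\lambda_j=0$. Differentiate the identity $\sum_j\lambda_j\varphi(x_i-y_j)=0$ in a direction $\dot X$, divide by $nP_\pi(x_i)$, and sum over $i$. The result is
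\[
\sum_j\dot\lambda_j\sum_ir_{ij}+\sum_j\lambda_j\,\dot y_j\cdot\sum_ir_{ij}(x_i-y_j)+\sum_i\dot x_i\cdot\sum_j\lambda_jr_{ij}(y_j-x_i)=0 .
\]
The first two terms vanish by \eqref{eq:stationary}. Since $\dot X$ is arbitrary and $\sum_j\lambda_jr_{ij}=0$, we get
\[
\sum_{j\le k}\lambda_jr_{ij}(y_j-y_{k+1})=0\qquad\text{for all }i .
\]
Independence of $r_1,\dots,r_k$ gives $\lambda_j(y_j-y_{k+1})=0$, so $\lambda_j=0$ for all $j\le k$. This contradicts $\sum_j\lambda_j=0$.
\end{proof}

\begin{proof}[Proof of uniqueness and of Theorem~\ref{thm:main}\ref{it:strict}, \ref{it:nondeg}]
Given $X$, take an NPMLE with the fewest atoms, say $k\le n$. By Subsection~\ref{subsec:notation}, it defines a stationary configuration of type $(k,k)$. Suppose $X$ is not regular. Then either $D_X$ has a further global maximum, or one of the negative semidefinite matrices $\nabla^2D_X(y_j)$ is singular. In the first case $X$ belongs to a stationary configuration of type $(k,k+1)$.

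For fixed $k$ and $j$, each kind of configuration is defined by analytic equations in an open set. If the corresponding datasets did not form a null set, Lemma~\ref{lem:section} would give a stationary family contradicting Lemma~\ref{lem:no-extra} or Lemma~\ref{lem:nondeg}.
\end{proof}

\subsection{Absolute Continuity}

For part \ref{it:ac} we need to identify $\cT$.

\begin{lemma}\label{lem:full}
For a stationary family of type $(k,k)$ with $k<n$, we have $\cT=\mathbb M$.
\end{lemma}

\begin{proof}
Let $\cT'=\cT+\{u\one^\top:u\in\R^n\}$. Extend $\sfp$ and $\sfR$ so that they are invariant under adding $u\one^\top$, which is consistent with \eqref{eq:r-of-t}. Let $C$ be an $n\times k$ matrix orthogonal to $\cT'$, so that its rows sum to zero. We must show $C=0$.

Fix $t\in\cT_0$, and write $R=\sfR(t)$ and $p=\sfp(t)$. Applying Corollary~\ref{cor:subst} to datasets on a line through the origin gives
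\begin{equation}\label{eq:in-T}
z\eta^\top-\tfrac12\one(\eta\circ\eta)^\top\in\cT'\qquad\text{for all }z\in\R^n,\text{ where }\eta=R^\top z .
\end{equation}
The map $R^\top$ is onto $\R^k$, and its kernel $\cN$ is nonzero because $k<n$. Comparing \eqref{eq:in-T} for $z$ and $z+v$ shows that $v\eta^\top\in\cT'$ for all $v\in\cN$ and $\eta\in\R^k$. Hence each column $c$ of $C$ is orthogonal to $\cN$. As $t$ was arbitrary, $c=\sfR(t)b(t)$ on $\cT_0$ for an analytic function $b$. Also $\one=\sfR(t)\,n\sfp(t)$.

We next show that $c$ is a multiple of $\one$. Differentiate in the direction of the matrix with $j$-th column $v\in\cN$ and other columns zero, which lies in $\cT'$. By \eqref{eq:r-of-t},
\[
\dot r_l=r_l\circ(u+\delta_{jl}v)
\]
for some $u\in\R^n$. Column sums are constant and $r_j\cdot v=0$, so $u\in\cN$. Let $\proj$ be the orthogonal projection onto $\cN$. Differentiating $\one=R(np)$ and $c=Rb$ and then projecting gives
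\[
u=-np_j\proj(r_j\circ v),\qquad \proj(c\circ u)=-b_j\proj(r_j\circ v).
\]
The entries of $r_j$ are positive, so $v\mapsto\proj(r_j\circ v)$ is positive definite on $\cN$. Thus $u$ ranges over all of $\cN$ as $v$ does, and
\[
\proj(c\circ u)=\frac{b_j}{np_j}\,u\qquad\text{for all }u\in\cN .
\]
The left side does not depend on $j$. Hence $b$ is proportional to $p$, and $c$ is proportional to $\one$.

We now know that $C=\one\beta^\top$ with $\sum_j\beta_j=0$. Pair $C$ with \eqref{eq:in-T} and use $\one\cdot z=n\,p\cdot\eta$ to get
\[
(p\cdot\eta)(\beta\cdot\eta)=\tfrac12\sum_j\beta_j\eta_j^2\qquad\text{for all }\eta\in\R^k .
\]
So $p_j=1/2$ whenever $\beta_j\ne0$. If $\beta\neq0$, it has at least two nonzero entries. This forces $k=2$, $\sfp\equiv(\frac12,\frac12)$ on $\cT_0$, and $\cT=\{t:\sum_it_{i2}=0\}$. Equality of the two column sums of $\sfR$ then says that $\sum_i\tanh(t_{i2}/2)=0$ on $\cT_0$, and hence on $\cT$ by analyticity. Since $n\ge3$, we can test this at $(t_{i2})_i=(2,-1,-1,0,\dots,0)$, where it is false. Therefore $C=0$.
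\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:ac}]
By Theorem~\ref{thm:consequences}\ref{it:open}, the regular datasets with $k$ atoms form an open set on which $X\mapsto\wh\pi$ is analytic. If $nd<m$, the image of this map is null, which proves singularity.

Suppose $nd\ge m$, that is, $(n-k)d\ge k-1$. For $k=1$ the NPMLE is the point mass at the sample mean, and the claim is clear. So let $k\ge2$, which forces $k<n$. It suffices to show that $X\mapsto\wh\pi$ is a submersion almost everywhere on the open set above. If not, then by analyticity it fails to be a submersion throughout some ball $U$. On this ball it defines a stationary family.

Differentiate \eqref{eq:score} and use the invertibility of the Hessian of $\ell_X$. This shows that for each $X\in U$ there is $c\ne0$ such that $g=c\cdot\gamma_{\wh\pi}$ satisfies $\nabla g(x_i)=0$ for all $i$. Write the tangent vector $c$ as $\dot p_j=p_j\alpha_j$, $\dot y_j=\beta_j$. Then
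\[
g(x)=\sum_j\frac{p_j\varphi(x-y_j)}{P_{\wh\pi}(x)}\big(\alpha_j+\beta_j\cdot(x-y_j)\big).
\]
With $q_{ij}=np_jr_{ij}$ and $\bar y_i=\sum_jq_{ij}y_j$, we obtain
\begin{equation}\label{eq:grad-g}
\nabla g(x_i)=\sum_jq_{ij}\Big[\beta_j+\big(\alpha_j+\beta_j\cdot(x_i-y_j)\big)(y_j-\bar y_i)\Big].
\end{equation}
Adding a constant to all $\alpha_j$ does not affect \eqref{eq:grad-g}, so we replace the normalization $\sum_jp_j\alpha_j=0$ by $\alpha_1=0$.

The linear map $(\alpha,\beta)\mapsto(\nabla g(x_i))_i$ from $\R^m$ to $\R^{nd}$ is thus non-injective throughout $U$. Its $m\times m$ minors are polynomials in $(X,p,R)$. By Proposition~\ref{prop:subst}, it remains non-injective when $(X,p,R)$ is replaced by $(\eps Z,\sfp(t),\sfR(t))$, and hence $y_j$ by $\eps\eta_j$. Rescale $\alpha$ by $1/\eps$ and let $\eps\to0$. We find that
\begin{equation}\label{eq:limit-map}
(\alpha,\beta)\longmapsto\Big(\sum_jq_{ij}\big[\beta_j+\alpha_j(\eta_j-\bar\eta_i)\big]\Big)_{i\le n},\qquad\bar\eta_i=\sum_jq_{ij}\eta_j,
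\end{equation}
is non-injective. Here $\eta_1,\dots,\eta_k\in\R^d$ are arbitrary because $\sfR(t)$ has rank $k$, and $Q=(q_{ij})$ comes from any $t\in\cT_0$.

The map $t\mapsto Q$ has a smooth left inverse, given by $p_j=\frac1n\sum_iq_{ij}$ and $e^{t_{ij}}=q_{ij}p_1/(q_{i1}p_j)$. By Lemma~\ref{lem:full} we have $\dim\cT=n(k-1)$. So these $Q$ fill an open subset of the $n\times k$ matrices with unit row sums. The minors of \eqref{eq:limit-map} are polynomials in $Q$, so \eqref{eq:limit-map} is non-injective for \emph{every} matrix $Q$ with unit row sums.

We finish by exhibiting an injective instance. Choose the $\eta_j$ so that any $d+1$ or fewer are affinely independent. Let the first $k$ rows of $Q$ form the identity matrix, so that any element of the kernel has $\beta=0$. Split $\{2,\dots,k\}$ into at most $n-k$ groups of size at most $d$. For each group $G$, let one further row of $Q$ be uniform on $G\cup\{1\}$. That row gives
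\[
\sum_{j\in G\cup\{1\}}(\alpha_j-\bar\alpha)\eta_j=0,
\]
where $\bar\alpha$ is the mean of the $\alpha_j$ involved. Affine independence yields $\alpha_j=\alpha_1=0$ for $j\in G$. The kernel is therefore trivial, which is a contradiction.
\end{proof}

\section{The Threshold for a Bounded Density}

In this section we prove Theorem~\ref{thm:bounded}. Throughout, $d=1$ and $m=2k-1$, and primes on functions denote derivatives in $x$.

\subsection{A Chebyshev Property of the Score}

\begin{lemma}\label{lem:chebyshev}
For $\pi\in\Pi_k$ and $c\in\R^m\setminus\{0\}$, the function $c\cdot\gamma_\pi'$ has at most $m-1$ real zeros, counted with multiplicity.
\end{lemma}

\begin{proof}
We can write $c\cdot\gamma_\pi=f/P$, where
\[
f(x)=\sum_{j=1}^k(a_j+b_jx)e^{y_jx}\not\equiv0,\qquad P(x)=\sum_{j=1}^k\kappa_je^{y_jx},\quad\kappa_j>0 .
\]
The score has mean zero under $P_\pi$, so $f/P$ is not constant. We show by induction on $k$ that any non-constant ratio of this form has at most $2k-2$ critical points, counted with multiplicity. For $k=1$ the ratio is affine and has none.

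Let $k\ge2$. After multiplying $f$ and $P$ by an exponential, we may assume $0=y_1<\dots<y_k$. Then $P,P',P''>0$. For analytic functions $A,B$ with $B,B'>0$, put $W=BA'/B'-A$. We have
\[
(A/B)'=B'W/B^2,\qquad W'=B\,(A'/B')' .
\]
Suppose $A/B$ is not constant. If $A'/B'$ is constant, then $W$ is a nonzero constant and $A/B$ has no critical points. Otherwise, by Rolle's theorem, $A/B$ has at most one more critical point than $A'/B'$. Apply this to $(f,P)$ and then to $(f',P')$. The pair $(f'',P'')$ has the original form with $k-1$ exponents, which completes the induction.
\end{proof}

It follows that the divided differences of $\gamma_\pi'$ at any $m$ nodes, with repetitions allowed, are linearly independent. Hence
\begin{equation}\label{eq:vandermonde}
\det\big(\gamma_\pi'(z_1),\dots,\gamma_\pi'(z_m)\big)=\omega_\pi(z)\prod_{a<b}(z_b-z_a),
\end{equation}
where $\omega_\pi(z)$ is continuous and nowhere zero on $\Pi_k\times\R^m$. Likewise, if $k\ge2$ and $\xi_1,\dots,\xi_k$ are distinct, then
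\begin{equation}\label{eq:indep}
\gamma_\pi'(\xi_1),\dots,\gamma_\pi'(\xi_k),\ \gamma_\pi''(\xi_a)\quad\text{are linearly independent for each }a .
\end{equation}

\subsection{Boundedness Above the Threshold}

The main step is the following estimate for the map $F_\pi$ in \eqref{eq:score}.

\begin{proposition}\label{prop:push}
Let $n\ge n_*(k)$, let $\mathcal K\subseteq\Pi_k$ be compact, and let $X^0\in\R^n$ have at least $k$ distinct entries. There are a neighborhood $V$ of $X^0$ and a constant $C$ such that, for every $\pi\in\mathcal K$, the image of Lebesgue measure on $V$ under $F_\pi$ has density at most $C$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}\ref{it:upper}]
Let $\mathcal K\subseteq\Pi_k$ be compact. The set of $X$ with $\wh\pi\in\mathcal K$ is closed, by the criterion $D_{\pi,X}\le1$. It is bounded, because $D_X(x_i)\le1$ implies $P_{\wh\pi}(x_i)\ge\varphi(0)/n$. Each of its points has at least $k$ distinct entries by Proposition~\ref{prop:classical}. So it is covered by finitely many of the neighborhoods in Proposition~\ref{prop:push}.

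Suppose $\wh\pi$ lies in a ball $B_\delta(\pi)\subseteq\mathcal K$. Then \eqref{eq:score} gives $|F_\pi(X)|\le C\delta$. Therefore $\mathbb P[\wh\pi\in B_\delta(\pi)]\le C'\delta^m$, uniformly over such balls. This bounds the density on the interior of $\mathcal K$.
\end{proof}

To prove Proposition~\ref{prop:push}, we may assume by symmetry that $X^0$ is sorted and consider only $X$ with $x_1<\dots<x_n$. The equal entries of $X^0$ divide the indices into $l\ge k$ \emph{clusters}. A gap $h_i=x_{i+1}-x_i$ is \emph{inner} if $i$ and $i+1$ lie in the same cluster, and \emph{outer} otherwise. Take $V$ to be a small cube centered at $X^0$. Then the $l-1$ outer gaps are bounded below and exceed all inner gaps, and each cluster has diameter less than $1$. Constants below are uniform over $\pi\in\mathcal K$.

A set $S$ of $m-1$ gaps cuts the indices into $m$ consecutive \emph{blocks}. Let $z_1<\dots<z_m$ be the first points of these blocks, and put $\Delta_S(X)=\prod_{a<b}(z_b-z_a)$.

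\begin{lemma}\label{lem:blocks}
Let $A\subseteq V$ be a Borel set of increasing datasets. Suppose that on $A$ we have $\Delta_S\ge J>0$, and that the $n-m$ gaps outside $S$ range over a set of volume at most $v$. Then the image of Lebesgue measure on $A$ under $F_\pi$ has density at most $Cv/J$.
\end{lemma}

\begin{proof}
Use $z_1,\dots,z_m$ and the gaps outside $S$ as coordinates; this change of variables preserves volume. Fix the gaps outside $S$, so that each block moves rigidly. Then $\partial F_\pi/\partial z_a$ is the sum of $\gamma_\pi'(x_i)$ over block $a$. Expand the Jacobian determinant by multilinearity. By \eqref{eq:vandermonde} all terms have the same sign, so its absolute value is at least $c\Delta_S\ge cJ$.

We claim that $z\mapsto F_\pi(X)$ is injective on increasing datasets. Let $X\ne\tilde X$ have the same gaps outside $S$. The displacement $\tilde x_i-x_i$ is constant on each block. Discard the indices with zero displacement, and group the others into maximal runs with the same sign of displacement. There are between $1$ and $m$ runs, and
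\[
F_\pi(\tilde X)-F_\pi(X)=\sum_a\pm\int\gamma_\pi'(x)\psi_a(x)\,dx .
\]
Here $\psi_a$ is the sum of the indicators of the intervals between $x_i$ and $\tilde x_i$, over $i$ in run $a$. If $i<j$ have displacements of opposite signs, then $\max(x_i,\tilde x_i)<\min(x_j,\tilde x_j)$. So the supports of the $\psi_a$ are disjoint and ordered.

If there are fewer than $m$ runs, append vectors $\gamma_\pi'(x)$ at distinct points to the right of all these supports. By \eqref{eq:vandermonde} and multilinearity, the resulting $m$ vectors have nonzero determinant. So the integrals are linearly independent and $F_\pi(\tilde X)\ne F_\pi(X)$.

The lemma follows by changing variables in $z$ and then integrating over the gaps outside $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:push}]
If $l\ge m$, choose $S$ among the outer gaps and apply Lemma~\ref{lem:blocks}. So assume $l<m$, which implies $k\ge2$.

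Ignoring the null set of ties, let $S$ consist of the $m-1$ largest gaps, and let $H$ be the smallest of them. Partition $V$ according to the ordering of the gaps, and fix one of the finitely many parts. Divide it further according to the number $\rho\in\{1,\frac12,\frac14,\dots\}$ with $\rho/2<H\le\rho$.

Let $u_a$ be the number of inner gaps of cluster $a$ that belong to $S$. Then $\sum_au_a=m-l\le k-1$. Cluster $a$ contains $u_a+1$ blocks, so
\[
\Delta_S\ge c\rho^{E},\qquad E=\sum_a\binom{u_a+1}2\le\binom k2 .
\]
Equality holds only if $l=k$ and one cluster has $u_a=k-1$. All gaps outside $S$ are at most $\rho$. By Lemma~\ref{lem:blocks}, this piece contributes density at most $C\rho^{n-m-E}$.

By the definition of $n_*(k)$, we have $n-m\ge\binom k2$, with strict inequality if $k=2$. The contributions are therefore summable over $\rho$, except in the following situation:
\[
k\ge3,\qquad n-m=\binom k2,\qquad l=k,\qquad\text{one cluster $I$ contains all $k-1$ inner gaps of $S$.}
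\]
We treat this in two cases.

\medskip\noindent\emph{Case 1: another cluster has at least two points.}
Fix an inner gap $h$ of that cluster; it is not in $S$. On the subset where $h\le\rho^{3/2}$, we can take $v=\rho^{n-m+1/2}$ in Lemma~\ref{lem:blocks}. This gives a contribution of at most $C\rho^{1/2}$.

On the subset where $h>\rho^{3/2}$, form $S'$ from $S$ by removing $H$ and adding $h$. The gaps outside $S'$ are still at most $\rho$, and $\Delta_{S'}\ge c\rho^{\binom{k-1}2+3/2}$. This gives a contribution of at most $C\rho^{k-5/2}\le C\rho^{1/2}$. Both bounds are summable over $\rho$.

\medskip\noindent\emph{Case 2: all other clusters are single points.}
Divide further according to the dyadic $\sigma\ge\rho$ for which the diameter of cluster $I$ lies in $(\sigma/2,\sigma]$. The largest gap in $I$ is at least $\sigma/(2n)$ and belongs to $S$. It separates at least $k-1$ pairs among the $k$ blocks in $I$. Hence
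\[
\Delta_S\ge c\,\sigma^{k-1}\rho^{\binom k2-(k-1)},
\]
and the piece contributes at most $C(\rho/\sigma)^{k-1}$. Summing over $\rho\le\sigma$, each value of $\sigma$ contributes a bounded density. It remains to show that each fiber of $F_\pi$ meets only boundedly many values of $\sigma$.

Let $\nu_a$ and $\xi_a$ be the size and mean of cluster $a$. Put $s=\sum_{i\in I}(x_i-\xi_I)^2$, which is comparable to $\sigma^2$. Taylor expansion gives
\[
F_\pi(X)=\sum_a\nu_a\gamma_\pi(\xi_a)+\tfrac12s\,\gamma_\pi''(\xi_I)+O(s^{3/2}).
\]
Let $\eps$ be the side length of $V$, and let $\xi^0_a$ be the cluster locations of $X^0$. If $F_\pi(X)=F_\pi(\tilde X)$ with $X,\tilde X\in V$, then
\[
\Big|\sum_a\nu_a(\tilde\xi_a-\xi_a)\gamma_\pi'(\xi_a^0)+\tfrac12(\tilde s-s)\gamma_\pi''(\xi_I^0)\Big|\le C\eps\big(|\tilde\xi-\xi|+s+\tilde s\big).
\]
By \eqref{eq:indep} and compactness of $\mathcal K$, the left side is at least $c(|\tilde\xi-\xi|+|\tilde s-s|)$. For small $\eps$ we conclude that $|\tilde s-s|\le(s+\tilde s)/2$. So $s/3\le\tilde s\le3s$, as required.
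\end{proof}

\subsection{Unboundedness Below the Threshold}\label{subsec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}\ref{it:lower}]
Since $n_*(1)=1$, we have $k\ge2$.

Suppose first that $n<2k-1+\binom k2$. Let $X^0$ be given by Lemma~\ref{lem:clusters}, with one cluster of size $n-k+1$ and $k-1$ single points. Near $X^0$ the NPMLE is an analytic function of the displacements $z_i$ in the first cluster and the displacements $u_1,\dots,u_{k-1}$ of the single points. It is symmetric in the $z_i$. Its Taylor polynomial of degree $k-1$ is therefore a polynomial $\Phi$ in the $u_a$ and the power sums $\mathsf s_j=\sum_iz_i^j$, $1\le j\le k-1$. When all displacements are at most $\eps$,
\[
\wh\pi=\Phi(\mathsf s_1,\dots,\mathsf s_{k-1},u_1,\dots,u_{k-1})+O(\eps^k).
\]

The arguments of $\Phi$ range over a box in $\R^{m-1}$ of volume $O(\eps^{\binom k2+k-1})$. This box is covered by $O(\eps^{\binom k2+k-1-k(m-1)})$ cubes of side $\eps^k$. Each cube confines $\wh\pi$ to a ball of volume $O(\eps^{km})$. So with probability at least $c\eps^n$, the NPMLE lies in a set of volume $O(\eps^{\binom k2+2k-1})$ that shrinks to $\wh\pi(X^0)$. Letting $\eps\to0$ rules out a locally bounded density.

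The only remaining case is $k=2$, $n=4$. Take $X^0=(\xi_1,\xi_1,\xi_2,\xi_2)$ from Lemma~\ref{lem:clusters}, with NPMLE $\pi^0$, and write $\gamma=\gamma_{\pi^0}$. Consider datasets
\[
X=(a_1+\sqrt{s_1},\ a_1-\sqrt{s_1},\ a_2+\sqrt{s_2},\ a_2-\sqrt{s_2}),\qquad s_1,s_2>0 .
\]
In these coordinates Lebesgue measure is $(s_1s_2)^{-1/2}\,da_1\,da_2\,ds_1\,ds_2$. By symmetry, $\wh\pi=\Theta(a_1,a_2,s_1,s_2)$ for a map $\Theta$ that is analytic on a full neighborhood of $(\xi_1,\xi_2,0,0)$. By \eqref{eq:score}, the Jacobian of $\Theta$ at this point is an invertible matrix times
\[
\big(2\gamma'(\xi_1),\ 2\gamma'(\xi_2),\ \gamma''(\xi_1),\ \gamma''(\xi_2)\big).
\]
By \eqref{eq:indep}, $(\Theta,s_1)$ is a local coordinate system. Write $s_2=s_2(\pi,s_1)$ in it.

Choose $c\in\R^3\setminus\{0\}$ orthogonal to $\gamma'(\xi_1)$ and $\gamma'(\xi_2)$. By Lemma~\ref{lem:chebyshev}, $\xi_1$ and $\xi_2$ are the only zeros of $c\cdot\gamma'$, and both are simple. So $c\cdot\gamma''(\xi_1)$ and $c\cdot\gamma''(\xi_2)$ have opposite signs. It follows that $s_2(\pi^0,s_1)=\lambda s_1+O(s_1^2)$ with $\lambda>0$.

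For some small $\delta>0$, the density of $\wh\pi$ at almost every $\pi$ near $\pi^0$ is at least a constant times
\[
\int_0^\delta\frac{\mathbf 1\{s_2(\pi,s_1)>0\}}{\sqrt{s_1\,|s_2(\pi,s_1)|}}\,ds_1 .
\]
By Fatou's lemma this tends to infinity as $\pi\to\pi^0$, since $\int_0^\delta ds_1/s_1=\infty$.

In both cases $X^0$ may be translated freely, which gives the assertion about uniform data.
\end{proof}

\appendix

\section{Regular Datasets}\label{app:consequences}

The proofs in this appendix do not use Theorems~\ref{thm:main} and \ref{thm:bounded}.

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
Let $o(1)$ denote quantities that tend to zero as the separation grows. We have
\[
D_X(y)=\sum_aw_ae^{-|y-\xi_a|^2/2},\qquad w_a=\frac{\nu_a\varphi(0)}{nP_{\wh\pi}(\xi_a)}\le D_X(\xi_a)\le1 .
\]
On the other hand,
\[
\sum_a\frac{\nu_a}{nw_a}=\sum_a\frac{P_{\wh\pi}(\xi_a)}{\varphi(0)}\le\sup_y\sum_ae^{-|y-\xi_a|^2/2}=1+o(1).
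\]
Thus $w_a=1-o(1)$ for each $a$. It follows that $\nabla^2D_X\prec0$ on the balls of radius $1/2$ around the $\xi_a$, and that $D_X<1$ outside them. So each ball contains at most one point where $D_X=1$.

Every NPMLE has an atom $y_a$ in each ball, since otherwise $P_{\wh\pi}(\xi_a)=o(1)$, contrary to $w_a\le1$. The matrix $(\varphi(\xi_a-y_b))_{a,b}$ is diagonally dominant, so the fitted values determine the weights. Hence $X$ is regular with $k$ atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consequences}]
\emph{Part \ref{it:open}.} Since $\nabla D_X(y_j)=0$, the second derivative of $\ell_X$ at $\wh\pi$ in the direction $(\dot p,\dot y)$ is
\[
-\frac1n\sum_i\bigg(\frac{\dot P(x_i)}{P_{\wh\pi}(x_i)}\bigg)^2+\sum_jp_j\,\dot y_j^\top\nabla^2D_X(y_j)\,\dot y_j .
\]
Both terms are nonpositive. If the second vanishes, then $\dot y=0$. If the first also vanishes, then $\sum_j\dot p_jr_j=0$, and so $\dot p=0$. The Hessian is therefore negative definite.

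By the implicit function theorem, $\wh\pi$ continues analytically to a critical point $\tilde\pi\in\Pi_k$ of $\ell_{\tilde X}$ for $\tilde X$ near $X$. Every critical point satisfies \eqref{eq:stationary} at its atoms. As $\tilde X\to X$, the function $D_{\tilde\pi,\tilde X}$ and its first two derivatives converge to those of $D_X$, uniformly on $\R^d$. Also $D_X$ vanishes at infinity. So for $\tilde X$ close to $X$, the function $D_{\tilde\pi,\tilde X}$ has negative definite Hessian on fixed balls around the $y_j$, and is below $1$ outside them. By Proposition~\ref{prop:classical} and Subsection~\ref{subsec:notation}, $\tilde X$ is regular with NPMLE $\tilde\pi$.

\medskip\noindent\emph{Part \ref{it:EM}.} We follow \cite{DLR77}. The EM update of $\pi$ maximizes
\[
\mathcal Q(\tilde\pi\mid\pi)=\sum_{i,j}p_jr_{ij}\log\big(\tilde p_j\varphi(x_i-\tilde y_j)\big)
\]
over $\tilde\pi$. By Jensen's inequality, $\ell_X-\mathcal Q(\,\cdot\mid\pi)$ is minimized at $\pi$. Let $\mathcal H$ and $\mathcal I$ be the negative Hessians of $\ell_X$ and $\mathcal Q(\,\cdot\mid\wh\pi)$ at $\wh\pi$. Then $0\prec\mathcal H\preceq\mathcal I$, and $\nabla_{\tilde\pi}\mathcal Q(\pi\mid\pi)=\nabla\ell_X(\pi)$ for all $\pi$. Differentiating this identity shows that the EM map has Jacobian $I-\mathcal I^{-1}\mathcal H$ at its fixed point $\wh\pi$. Its eigenvalues lie in $[0,1)$, which gives local linear convergence.

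\medskip\noindent\emph{Part \ref{it:alg}.} A \emph{certificate} consists of an integer $k$, a rational point $\pi_0\in\Pi_k$ with atoms $y_j^0$, and positive rationals $c,M$ and $\rho<s$. We require that the closed coordinate ball $B$ of radius $\rho$ around $\pi_0$ lies in $\Pi_k$, and that the following hold.
\begin{enumerate}[label=(\roman*)]
\item On $B$ we have $\nabla^2\ell_X\prec-cI$ and $\|\nabla^3\ell_X\|<M$. Moreover $M\rho<c$ and $|\nabla\ell_X(\pi_0)|<c\rho/2$.
\item For all $\pi\in B$, we have $\nabla^2D_{\pi,X}\prec0$ on the closed balls of radius $s$ around the $y_j^0$, and $D_{\pi,X}<1$ outside their interiors.
\end{enumerate}
By (i), $\ell_X$ has a unique critical point $\pi_*$ in $B$, and it is within $\rho/2$ of $\pi_0$. By (ii), $D_{\pi_*,X}\le1$ with equality only at the atoms of $\pi_*$. So $\pi_*$ is an NPMLE. It is the only one, because $\ell_X$ is concave in the weights and has negative definite Hessian at $\pi_*$.

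The errors of Newton's method started at $\pi_0$ satisfy $e_{t+1}\le Me_t^2/(2c)\le e_t^2/(2\rho)$. So the iterates stay in $B$ and $e_t\le2\rho\cdot4^{-2^t}$. Each step costs $O(nm^2+m^3)=O(nk^2d^3)$ operations.

A regular dataset has a certificate, by part \ref{it:open} and continuity. Large $|y|$ in (ii) is handled by a Gaussian tail bound. The remaining requirements are strict inequalities between explicit smooth functions on compact sets. When they are true, interval arithmetic on successively finer subdivisions confirms them in finite time. The algorithm interleaves these tests over all candidate certificates until one succeeds, and then runs Newton's method. The time $K(X)$ of the first stage does not depend on $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hetero}}\label{app:hetero}

Proposition~\ref{prop:classical}, apart from its last sentence, holds in this model by \cite[Lemma 1]{SGS25}. Define $r_{ij}$ using the $N(0,\Sigma_i)$ density, and put $\Lambda_i=\Sigma_i^{-1}$ and $A_j=\sum_ir_{ij}\Lambda_i\succ0$. Equations \eqref{eq:stationary} and \eqref{eq:hessD} become
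\[
\sum_ir_{ij}=1,\qquad y_j=A_j^{-1}\sum_ir_{ij}\Lambda_ix_i,
\]
\[
\nabla^2D_{\pi,X}(y_j)=\sum_ir_{ij}\Lambda_i(x_i-y_j)(x_i-y_j)^\top\Lambda_i-A_j .
\]
Define $\eta_j$ from $Z$ by the same formula as $y_j$. In row $i$ of $t$ and $\tau$, use the squared norm $x^\top\Lambda_ix$. Then \eqref{eq:r-of-t} is unchanged, and $y_j$ is still linear in $X$ with coefficients rational in $R$. So Proposition~\ref{prop:subst} holds with the same proof. It applies to expressions involving $A_j^{-1}$ after multiplication by powers of $\det A_j>0$. In particular Corollary~\ref{cor:subst} holds.

At $Z=0$ the Hessian above equals $-A_j$, which proves Lemma~\ref{lem:nondeg}.

In the first half of the proof of Lemma~\ref{lem:no-extra}, take $z_i=v_i\Sigma_ie$. Then $\eta_j=0$ for $j\le k$ and $\eta_{k+1}=A_{k+1}^{-1}e$. The first $k$ columns of $\tau$ again vanish. The derivative of the last column sum is
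\[
\sum_ir_{i,k+1}\Big(v_i\,e\cdot\eta_{k+1}-\tfrac12\eta_{k+1}^\top\Lambda_i\eta_{k+1}\Big)=\tfrac12e^\top A_{k+1}^{-1}e>0,
\]
which is the same contradiction. In the second half, differentiation gives $\Lambda_i\sum_j\lambda_jr_{ij}(y_j-x_i)=0$ for each $i$, and we cancel $\Lambda_i$. The theorem now follows from Lemma~\ref{lem:section} as before. \qed

\end{document}
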